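\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,parskip,hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Corr}{\operatorname{Corr}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\late}{\operatorname{late}}
\newcommand{\fr}{\operatorname{fr}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sT}{\mathsf{T}}

\newtheorem{theorem}{Theorem}
\newtheorem{question}{Question}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{algorithm}{Algorithm}

\begin{document}

\title{Labels versus Global Computation in Block Models\\ with Many Clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Below the Kesten--Stigum bound, clustering a sparse stochastic block model is believed to be computationally hard. Kanade, Mossel and Schramm showed that revealing any fixed fraction $p$ of the labels makes it easy, if the number of clusters $k$ is a large enough constant. They asked whether global information about the graph can be used to do better.

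We find the threshold for $p$, with its leading constant, allowing global algorithms and allowing $k$ to grow with the number of nodes $n$. If $d$ is the average degree and $\lambda$ the second eigenvalue, the threshold is
\[
p_*=\frac{\theta_*}{r_0^2\,(d\lambda)^{r_0}},\qquad r_0=\frac{\log k}{\log(1/\lambda)},\qquad \theta_*=1.248\ldots
\]
Let $m_*=p_*n/k$. For all large $k\le n/\log^3 n$, recovery takes polynomial time once $p\ge(1+\eta)p_*$ and $p\ge k/n$. If $p\le(1-\eta)p_*$ and $m_*\gg\log k$, then every polynomial in the edges of degree up to a constant times $m_*$ fails, however it uses the labels. At this scale computation replaces the labels altogether: with none revealed, the clusters can be recovered in time $n^{O(1)}e^{O(m_*)}$.
\end{abstract}

\section{Introduction}

In the symmetric stochastic block model, each of $n$ nodes has a hidden label from $\{1,\dots,k\}$. Two nodes are joined with probability $a/n$ if their labels agree, and with probability $b/n$ otherwise. The task is to find a partition correlated with the hidden one. Its difficulty is governed by
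\[
d=\frac{a+(k-1)b}{k}\qquad\text{and}\qquad \lambda=\frac{a-b}{a+(k-1)b}.
\]
Decelle et al.~\cite{DKMZ} predicted that, for fixed $k$, efficient recovery is possible exactly above the Kesten--Stigum bound $d\lambda^2=1$. For two clusters this is also the information-theoretic threshold~\cite{MNS15,MNS18,Mas}. For many clusters, efficient algorithms reach the bound~\cite{AS} and exhaustive search goes below it~\cite{AS,BMNN}, while low-degree polynomials do not~\cite{SoW}.

\subsection{The labeled stochastic block model}

In the labeled model, each node also reveals its label with probability $p$. The main theorem of Kanade, Mossel and Schramm~\cite{KMS} says that this moves the algorithmic threshold. Fix $d\lambda>1$ and $p>0$, take $k$ large in terms of $p$, and let $n\to\infty$. Then a local algorithm labels a fraction $\epsilon$ of the nodes correctly, with $\epsilon$ independent of $p$ and $k$. Building on Mossel's work on trees~\cite{Mos}, the algorithm looks for two revealed nodes with the same label in different branches around a node.

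Zhang, Moore and Zdeborov\'a~\cite{ZMZ} predicted by the cavity method that the accuracy of belief propagation jumps at a critical value of $p$. Local algorithms with side information were studied further in~\cite{MX,CLR}. Recently Lee~\cite{Lee} showed that on trees, as $k\to\infty$, noisy labels that are correct with probability $k^{-\beta}$ are as good as exact ones if $\beta<\log(d\lambda)/\log d$.

\subsection{The value of a label to a global algorithm}

These results concern trees or tree-like neighborhoods. An efficient algorithm may use the whole graph, and when $k$ grows with $n$ this is known to matter. For the unlabeled model with $k=n^\chi$, Chin, Mossel, Sohn and Wein~\cite{CMSW} proved low-degree hardness below the Kesten--Stigum bound if $\chi<1/2$. For $\chi>1/2$ they gave an efficient algorithm when $d\lambda^{1/\chi}>C\log^2d$. Carpentier, Giraud and Verzelen~\cite{CGV} gave a low-degree lower bound that matches this up to factors polylogarithmic in $n$. This leads to two questions, the second of which refines an open problem of~\cite{KMS}.

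\begin{question}
For given $n$ and $k$, how many revealed labels does an efficient algorithm need?
\end{question}

\begin{question}
Can global computation make up for missing labels? If so, how much is needed?
\end{question}

\subsection{Our results}

Fix $d$ and $\lambda$ with $d\lambda>1$. Let $J_0,J_1$ be the Bessel functions of the first kind, and let $u_0=2.404\ldots$ be the first positive zero of $J_0$. Put
\begin{equation}\label{eq:pstar}
\kappa=\frac{\log d}{\log(1/\lambda)},\quad
r_0=\frac{\log k}{\log(1/\lambda)},\quad
\theta_*=u_0J_1(u_0),\quad
p_*=\frac{\theta_*}{r_0^2\,k^{\kappa-1}},\quad
m_*=\frac{p_*n}{k}.
\end{equation}
Then $\kappa>1$, and the model is below the Kesten--Stigum bound exactly when $\kappa<2$.

\begin{theorem}[Informal version]
Let $k$ be large and at most $n/\log^3n$. If $p\ge(1+\eta)p_*$ and $p\ge k/n$, then a constant fraction of the labels can be recovered in polynomial time. With no revealed labels, the clusters can be recovered in time $n^{O(1)}e^{O(m_*)}$.
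\end{theorem}

\begin{theorem}[Informal version]
Let $d\lambda^2<1$, $p\le(1-\eta)p_*$ and $m_*\gg\log k$. Then every polynomial in the edges of degree at most $c_0m_*$, with arbitrary dependence on the revealed labels, has squared correlation at most $k^{1-\kappa}$ with the label of a node.
\end{theorem}

So the answer to Question~1 is $(1+o(1))m_*$ labels per cluster, as long as $m_*\gg\log k$. When $m_*=O(\log n)$, no labels are needed to find the clusters in polynomial time. The condition $p\ge k/n$ serves only to name them: if $p\ll k/n$, most clusters contain no revealed node.

The hardness statement is in the low-degree framework~\cite{ScW}, where degree $D$ is a proxy for running time $e^{D}$, up to logarithmic factors in the exponent. It is a theorem about polynomials, and we do not claim an unconditional bound for all algorithms. In this sense the answer to Question~2 is as follows. Saving one percent of the labels already requires an exponent of order $m_*$, and an exponent of that order saves all of them. For fixed $k$ this exponent is linear in $n$. For $k=n^\chi$ it is $n^{1-\chi\kappa+o(1)}$, so labels stop mattering on the curve $d\lambda^{1/\chi}=1$ proposed in~\cite{CMSW}.

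Neither proof uses a coupling with a tree. Our algorithm replaces the two revealed nodes of~\cite{KMS} by a tree with $O(\log k)$ leaves. Its bookkeeping is a capped version of the Derrida--Retaux recursion~\cite{DR}, a relative of parking on trees~\cite{ACCH}, and equation~\eqref{eq:phi} below is the stationary form of the continuum equation of~\cite{DR}. The hardness proof follows Sohn and Wein~\cite{SoW} in expanding orthogonally given the hidden labels. As in~\cite{CGV}, each subgraph is normalized by its weight in the planted model. The new ingredient is an expansion in layers, which is efficient enough to give both the constant $\theta_*$ and degree of order $m_*$.

\subsection*{Open Problems}

As in~\cite{KMS}, we obtain a constant accuracy and do not optimize it. We also do not know how the critical degree behaves as $p$ approaches $p_*$ from below, or what happens exactly at $d\lambda^2=1$.

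\setcounter{theorem}{0}

\section{Model}

\subsection{Stochastic Block Model}

We use the parameters of~\cite{KMS}. Fix $b,\delta>0$ and let $a=b+(1+\delta)k$. The labels $\sigma_v$ are independent and uniform in $[k]$, and the edges are independent given $\sigma$. Write
\[
s=1+\delta,\qquad N=n/k.
\]
Then $d=b+s$ and $\lambda=s/d$ do not depend on $k$. Moreover $\lambda^{r_0}=1/k$, $s^{r_0}=k^{\kappa-1}$ and $d\lambda^\kappa=1$. We also fix $\eta\in(0,1)$. Constants may depend on $b,\delta,\eta$. We always take $k$ large, and $o(1)$ refers to $k\to\infty$, uniformly in $n$. For a graph $F$, $|F|$ is its number of edges.

\noindent{\bf Labeled Block Model}: Each node lies in a set $R$ independently with probability $p$. An algorithm sees the graph $G$, the set $R$ and the labels $\sigma_R$. It knows the parameters and may be randomized.

\noindent{\bf Cluster Recovery}: The \emph{accuracy} of a labeling is the fraction of nodes on which it agrees with $\sigma$. Its \emph{overlap} is its largest accuracy after a permutation of $[k]$.

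\noindent{\bf Low-Degree Estimators}: A \emph{degree-$D$ estimator} is a polynomial $f$ of degree at most $D$ in the edge indicators, whose coefficients are arbitrary functions of $(R,\sigma_R)$. Let $\xi(c,c')=k\one\{c=c'\}-1$. A \emph{target} is $x=\xi(\sigma_o,c)$ for a fixed node $o$ and label $c$, or $x=\xi(\sigma_o,\sigma_{o'})$ for fixed distinct nodes $o,o'$. In both cases $\E x=0$ and $\E x^2=k-1$. We write $\Corr(x,f)^2=\E[xf]^2/(\E x^2\,\E f^2)$.

\subsection{An Equation for Counting Trees}

The constant $\theta_*$ enters both proofs through the equation
\begin{equation}\label{eq:phi}
\phi(y)=\theta+\frac12\int_y^1(\phi*\phi)(x)\,dx\quad(0\le y\le1),\qquad
(\phi*\phi)(x)=\int_0^x\phi(y)\phi(x-y)\,dy .
\end{equation}

\begin{lemma}\label{lem:bessel}
For $\theta=\theta_*$, equation~\eqref{eq:phi} has a smooth solution $\phi_*$ with $\theta_*\le\phi_*<3$. For $\theta>\theta_*$ it has no nonnegative integrable solution.
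\end{lemma}

\begin{proof}
A nonnegative integrable solution is continuous, and so satisfies $\phi'=-\frac12\phi*\phi$. By Gronwall's inequality it is determined by $\phi(0)$, which we write as $u^2/2$. The function $uJ_1(uy)/y$ has this initial value. Its Laplace transform $\hat\phi(z)=\sqrt{z^2+u^2}-z$ satisfies $z\hat\phi-u^2/2=-\hat\phi^2/2$, so it is the solution. It is positive on $[0,1]$ exactly when $u$ is below the first positive zero of $J_1$. On that range $\theta=\phi(1)=uJ_1(u)$ has derivative $uJ_0(u)$, and is largest at $u_0$. Finally, $u_0^2/2<3$.
\end{proof}

\section{Recovery above the threshold}\label{sec:alg}

Both of our algorithms call Algorithm~\ref{alg:grow}, which grows a set of nodes from one cluster into a constant fraction of that cluster. Witnesses and the depth $\ell$ are defined below.

\begin{center}
\fbox{\begin{minipage}{0.85\textwidth}
\begin{algorithm}\label{alg:grow}\mbox{}

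\noindent{\bf Input:} a graph and a set $S_0$ of nodes
\begin{enumerate}
\item Let $S$ be the set of nodes at distance exactly $\ell$ from $S_0$, and delete all closer nodes.
\item List the witnesses for $S$ in the remaining graph.
\item Output the set $A$ of their roots. If the listing takes more than $n^C$ steps, output $\emptyset$.
\end{enumerate}
\end{algorithm}
\end{minipage}}
\end{center}

\begin{theorem}\label{thm:alg}
There are $\epsilon>0$, depending only on $\delta$, and constants $C,k_0$ such that the following holds for $k_0\le k\le n/\log^3n$.
\begin{enumerate}
\item[(a)] If $p\ge\max\{(1+\eta)p_*,k/n\}$, then an algorithm running in time $n^C$ outputs a labeling with expected accuracy at least $\epsilon$.
\item[(b)] An algorithm that uses no labels and runs in time $n^Ce^{Cm_*}$ achieves overlap at least $\epsilon$ with probability $1-o(1)$.
\end{enumerate}
\end{theorem}

The idea is as follows. A node with known label at distance $i<r_0$ multiplies the odds of that label by about $k\lambda^i=\lambda^{-(r_0-i)}$. We think of it as sending $r_0$ units of evidence, of which one is lost on each edge. Evidence adds up where branches meet, but it cannot exceed $r_0$, which means certainty. A witness is a tree in which the evidence stays between $0$ and about $r_0$, and returns to about $r_0$ at the root. In the expected number of witnesses inside a cluster, each leaf costs a factor $ps^{r_0}$ and brings two path lengths that can be chosen freely. So the relevant quantity is $ps^{r_0}r_0^2$, and~\eqref{eq:phi} gives its critical value. Step~1 exchanges $S_0$ for a larger and noisier set, so that two witnesses rarely share a leaf.

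\subsection{Witnesses}

Let $q\ge2$ be an integer and $r$ a large multiple of $1/q$. A \emph{leveled tree} starts from a plane binary tree, called its \emph{kernel}. Each kernel node $u$ has a \emph{level} $x_u$, and each one except the root has an \emph{output} $y_u$. Leaves have level $r$, the level of any other node is the sum of the outputs of its children, and $x_u-y_u$ is a positive integer. We subdivide the edge above $u$ into a path of length $x_u-y_u$, along which the level drops by one at each step.

Thus each edge $e$ \emph{delivers} an amount $y(e)$, the level of its lower end minus one, and the level of a non-leaf is the total delivered to it. A \emph{feeder} of a subtree $F$ is an edge outside $F$ whose upper end is in $F$. If $F$ contains $j$ leaves of the leveled tree, then summing the levels over $F$ gives
\begin{equation}\label{eq:flow}
|F|=jr+\sum_{\text{feeders }e}y(e)-(\text{level of the top node of }F).
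\end{equation}
For $\gamma>0$, a \emph{gadget} is a leveled tree with $q$ leaves and root level at least $r/2$, whose kernel nodes satisfy
\begin{equation}\label{eq:reg}
\gamma r\le y_u\le x_u-\gamma r\quad(u\text{ not the root}),\qquad x_u\le(1-\gamma)r\quad(u\text{ not a leaf}).
\end{equation}
Its root level is an integer, by~\eqref{eq:flow}. Let $\cH$ be the set of gadgets.

\begin{lemma}\label{lem:gadget}
Let $\theta>\theta_*$ and $B>0$. There are arbitrarily large $q$, each with some $\gamma\in(0,1/20)$, such that $2^{-q}|\cH|(\theta/r^2)^q\ge B/r^2$ for all large $r$.
\end{lemma}

\begin{proof}
Set $r=1$ and allow real outputs with $0\le y_u\le x_u$ and all levels at most $1$. Let $v_q(y)$ be the volume of the set of outputs with root level at least $y$, summed over kernels with $q$ leaves, with $v_1=1$. Splitting at the root shows that $\phi=\sum_q2^{1-q}\theta^qv_q$ solves~\eqref{eq:phi}, with values in $[\theta,\infty]$. It is nonincreasing, and $\phi(1/2)\ge\frac\theta4\int_0^{1/2}\phi$. So if $\phi(1/2)$ were finite, $\phi$ would be integrable, contrary to Lemma~\ref{lem:bessel}.

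The power series $\phi(1/2)$ therefore diverges for every $\theta>\theta_*$, and hence its terms are unbounded for every $\theta>\theta_*$. For fixed $q$, each of the $2q-2$ outputs of a gadget ranges over a translate of $\mathbb Z$, subject to linear inequalities. So $|\cH|/r^{2q-2}$ tends to $v_q(1/2)$ as $r\to\infty$ and then $\gamma\to0$.
\end{proof}

Let $t=2^h\in[r,2r)$, let $\cB$ be the complete binary tree with $t$ leaves, and let $I=\mathbb Z\cap[0.3r,0.4r]$. A \emph{shape} is a leveled tree obtained by rooting a gadget at each leaf of $\cB$, giving output $\lfloor r/2\rfloor$ to the two children of the root, and giving an output in $I$ to every deeper node of $\cB$. There are $|\cH|^t|I|^{2t-4}$ shapes. Each has $qt$ leaves and $L=qtr-2\lfloor r/2\rfloor=O(r^2)$ edges. Condition~\eqref{eq:reg} holds at all kernel nodes except the root, whose level is at most $r$.

A \emph{witness} for a set $S$ of \emph{seeds} is a rooted subgraph, isomorphic to a shape, whose nodes in $S$ are exactly its leaves. Each witness arises from $2^{qt-1}$ pairs consisting of a shape and an embedding, one for each of its plane orderings.

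\noindent{\bf Parameters}: Apply Lemma~\ref{lem:gadget} with $\theta=(1+\eta/4)\theta_*$ and $B=300s$, taking $q$ so large that $s^{2/q}\le1+\eta/4$. Next fix a small $\tau>0$, and then a large $K$. Let $r_1$ be the largest multiple of $1/q$ with
\[
r_1\le r_0-1/q\qquad\text{and}\qquad N/(r_1^2s^{r_1})\ge K\log k .
\]
Put $\ell=\lceil\sqrt{r_1}\rceil$ and $r=r_1-\ell$. Since $N\ge\log^3k$, we have $r\to\infty$ as $k\to\infty$. Define $H,\Theta,\rho,m,m_0$ by
\[
H=2^{-q}|\cH||I|^2,\qquad 2\Theta^t=|I|^4s^{2\lfloor r/2\rfloor},\qquad H(\rho s^r)^q=\Theta,\qquad m=\rho N,\qquad m_0=ms^{-\ell}.
\]
The density $\rho$ is chosen so that
\begin{equation}\label{eq:tune}
|\cH|^t|I|^{2t-4}\,2^{1-qt}\rho^{qt}s^L=1 .
\end{equation}
We have $s^{r/t}\le\Theta\le2s$. Lemma~\ref{lem:gadget} and the bound $H=O(r^{2q})$ give
\begin{equation}\label{eq:rho}
c_1/r^2\le\rho s^r\le\theta/r^2,
\end{equation}
where $c_1>0$ does not depend on $\tau$ or $K$. Hence $m_0\ge c_1K\log k$ and $m\ge s^{\sqrt r}$. According to which constraint limits $r_1$,
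\begin{equation}\label{eq:cases}
\text{either}\quad m_0\le(1+2\eta/3)m_*,\qquad\text{or}\quad m_0,m_*=O(\log k).
\end{equation}

In the next three lemmas the labels are fixed. The graph has a node set $V$ that is \emph{balanced}: each of its clusters $V_c$ has $(1+O(r^{-3}))N$ nodes. We allow all edge probabilities to be multiplied by $1-r^{-3}$. As $L=O(r^2)$, these errors change the expected counts below by factors $1+o(1)$. A fixed set $S\subseteq V$ is \emph{admissible} if
\[
m\le|S\cap V_1|\le(1+\tau)m,\qquad |S\cap V_c|\le m/2\ \ (c\ne1),\qquad |S|\le(1+\tau)\lambda^{-\ell}m .
\]

\subsection{Analysis of the algorithm}

\begin{lemma}\label{lem:bfs}
Let $S_0\subseteq V_1$ be fixed, with $1+\tau/4\le|S_0|/m_0\le1+\tau/2$. With probability at least $1-k^{-2}$, Step~1 leaves a balanced node set in which $S$ is admissible. It examines no pair of remaining nodes.
\end{lemma}

\begin{proof}
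Let $S_i$ be the set of nodes at distance $i$ from $S_0$, and let $m_i=m_0s^i$. We follow the ratios $|S_i\cap V_c|/m_i$ and $|S_i|/(m_0d^i)$ while they are all at most $2$. Note that $m_i/N\le s^{-r}$ and $\lambda^{-\ell}/k\le\lambda^r$. So, given the past, the sizes $|S_{i+1}\cap V_c|$ are independent binomials with means
\[
(1+O(r^{-3}))\big(s|S_i\cap V_c|+b|S_i|/k\big)=s|S_i\cap V_c|+O(r^{-3}m_i),
\]
and their sum has mean $(1+O(r^{-3}))d|S_i|$. By the Chernoff bound, each ratio changes by $O(r^{-3}+\sqrt{(\log k)/m_i})$ in this step, except with probability $k^{-5}$. Over $\ell$ steps the total change is $o(1)+O(K^{-1/2})\le\tau/4$. So $S=S_\ell$ is admissible, and each cluster loses only $O(m)$ nodes. Every examined pair contains a deleted node.
\end{proof}

\begin{lemma}\label{lem:sound}
If $S$ is admissible, the expected number of witnesses with root outside $V_1$ is $o(N)$. With probability at least $1-1/n$, all witnesses can be listed in time $n^{O(1)}$.
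\end{lemma}

\begin{proof}
The matrix of edge probabilities is at most $b/n+(s/N)\one\{\sigma_u=\sigma_v\}$. So the $(u,v)$ entry of its $i$th power is at most
\[
(1+O(r^{-3}))^i\,\frac{s^i}{N}\Big(\one\{\sigma_u=\sigma_v\}+\frac{\lambda^{-i}}k\Big).
\]
Fix a shape, use this bound for each kernel edge, and expand the product. Let $Q$ be the set of kernel edges that take the second term, and $\len(Q)$ their total length. Removing $Q$ leaves $|Q|+1$ components, each forced to have a single label. Say $n_Q$ of them contain leaves.

Put $\rho'=(1+\tau)\rho$. Summing over the label of a component gives a factor $k$ if it has no leaves. If it has $j\ge1$ leaves, the factor is $\sum_c(|S\cap V_c|/N)^j\le\lambda^{-\ell}\rho'^j$. Since $k\ge\lambda^{-(r+\ell+1/q)}$, the contribution of $Q$ to the expected number of embeddings is at most
\begin{equation}\label{eq:Q}
2Ns^L\rho'^{qt}\,\lambda^{-\len(Q)-n_Q\ell}k^{1-n_Q}
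\le 2Ns^L\rho'^{qt}\cdot\lambda^{(n_Q-1)r-\len(Q)+(n_Q-1)/q-\ell}.
\end{equation}

Call a kernel node \emph{mixed} if it meets both $Q$ and its complement. A component with $j$ leaves and $\nu$ mixed nodes has length at least $(j-1)_+r+\gamma r\nu/2$. For $j\ge1$ this follows from~\eqref{eq:flow} and~\eqref{eq:reg}, because a mixed node either has a feeder or is a top node of level at most $(1-\gamma)r$. For $j=0$, the component has at least $\nu/2$ kernel edges, each of length at least $\gamma r$. If there are $\nu_Q$ mixed nodes in all, summing over components gives
\[
(n_Q-1)r-\len(Q)\ge\gamma r\nu_Q/2-2 .
\]
At most $2(16qt)^\nu$ sets $Q$ have $\nu_Q=\nu$. So the last factor in~\eqref{eq:Q}, summed over all $Q$ with $\nu_Q\ge1$, is at most $\lambda^{\gamma r/2-o(r)}$. If $Q$ contains every kernel edge, then $n_Q=qt$ and this factor is at most $\lambda^{t-o(r)}$. If $Q=\emptyset$ and the root is outside $V_1$, only labels $c\ne1$ contribute, and the factor can be replaced by $\lambda^{-\ell}2^{1-qt}$. Summing over shapes and using~\eqref{eq:tune}, we get at most $(1+\tau)^{qt}e^{-c_2r}N$ witnesses in expectation, with $c_2>0$ independent of $\tau$. This is $o(N)$ for small $\tau$.

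For the second claim, we list from the leaves upward all copies, with leaves in $S$, of the subtrees below kernel nodes of shapes. Each is built from two earlier items and two paths of length at most $r$. So it is enough to bound the expected length of the lists by $n^{O(1)}$ and apply Markov's inequality. The expected number of paths is $ne^{O(r)}$. For a subtree with $j$ leaves, the expansion above has $e^{O(r)}$ terms. Here $\len(Q)\le n_Qr$, so each term is at most $2N\lambda^{-r-\ell}(\rho's^r)^j\le2n(\rho's^r)^j$. There are $r^{O(1)}$ subtrees of gadgets, and at most $(2^qH)^{t'}$ subtrees containing $t'$ whole gadgets. As $H(\rho s^r)^q\le2s$, the total is $ne^{O(r)}=n^{O(1)}$.
\end{proof}

\begin{lemma}\label{lem:complete}
There is $\epsilon_1>0$, depending only on $\delta$, such that for admissible $S$, with probability $1-o(1)$ at least $\epsilon_1N$ nodes of $V_1$ are roots of witnesses.
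\end{lemma}

\begin{proof}
We work inside $V_1$ and delete all but $\lceil m\rceil$ seeds. For a non-seed $v$, let $X_v$ count the witnesses rooted at $v$, and let $X=\sum_vX_v$. By~\eqref{eq:tune}, $\E X_v=1+o(1)$. We will show that
\begin{equation}\label{eq:second}
\E X_v^2\le C(\delta)\qquad\text{and}\qquad\Var X=o(N^2).
\end{equation}
This suffices. Indeed, let $Y=\sum_v\one\{X_v>0\}$. By Cauchy--Schwarz, $\E Y\ge(1-o(1))N/C(\delta)$. Both $Y$ and $X-Y$ are increasing functions of independent edges, so their covariance is nonnegative by Harris's inequality~\cite{Har}. Hence $\Var Y\le\Var X$, and Chebyshev's inequality applies.

Let $\pi$ be the edge probability in $V_1$. Fix a witness $T$ in the complete graph on $V_1$. Let $T'$ be a uniformly random one, either with the same root $v$ (the \emph{rooted case}) or with any root. It is enough to show that
\begin{equation}\label{eq:overlap}
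\E\pi^{-|T\cap T'|}\le\sum_{F\subseteq T}\pi^{-|F|}\Pr[F\subseteq T']
\end{equation}
is at most a constant depending on $\delta$ in the first case, and $1+o(1)$ in the second. Here $F$ ranges over edge sets.

Generate $T'$ from a uniform shape $\sT$ and a uniform embedding. A \emph{copy} of $F$ is an injective homomorphism into $\sT$ that sends the seeds, and only them, to leaves. In the rooted case it must also send $v$, and only $v$, to the root. The \emph{parts} of $F$ are its components, except that in the rooted case the component of $v$ is split at $v$ into at most two \emph{rooted} parts. If $F$ has $j$ seeds and $i$ unrooted parts, its term in~\eqref{eq:overlap} is
\[
(1+o(1))\,\rho^{-j}s^{-|F|}N^{-i}\,\E[\text{number of copies of }F].
\]

\emph{Counting copies.} Now let $F$ be a single part with $j$ seeds, and put $\Delta=|F|-(j-1)_+r$. Consider a copy whose image has $\partial$ feeders. For a rooted part we do not count the other edge at the root. By~\eqref{eq:flow} and~\eqref{eq:reg},
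\begin{equation}\label{eq:feed}
\Delta\ge0\qquad\text{and}\qquad\gamma r\,\partial\le\Delta+r .
\end{equation}
For a non-root node $u$ of $\cB$, let $\sT_u$ be the subtree of $\sT$ below $u$, and let $t_u$ be its number of gadgets. Call $u$ \emph{covered} if the image contains $\sT_u$. If $\sT_u$ meets the image but $u$ is not covered, then $\sT_u$ contains a feeder or the top node of the image. So there are $O(h(\partial+1))$ maximal covered nodes, and $O(\partial+1)$ degree-one nodes of $F$ are mapped outside their subtrees.

The \emph{record} of the copy lists the maximal covered nodes $u$, the rooted subtrees of $F$ mapped onto the $\sT_u$, and the depth-first positions in $\sT$ of the images of the remaining degree-one nodes. An embedding of a tree in a tree is determined by the images of its degree-one nodes. So, given $\sT$ and the record, the copy is determined by the isomorphisms onto the $\sT_u$.

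The tree $\sT_u$ is uniform among $|\cH|^{t_u}|I|^{2t_u-2}$ plane trees, and a rooted tree of this kind has $2^{qt_u-1}$ plane orderings. The expected number of isomorphisms onto $\sT_u$ is therefore at most $\frac12|I|^2H^{-t_u}$. Disjoint subtrees $\sT_u$ are independent, including those that come from different parts. Hence each term of~\eqref{eq:overlap} is at most $1+o(1)$ times the product, over its parts, of
\[
W(F)=\sum_{\text{records}}\rho^{-j}s^{-|F|}N^{-\one\{F\text{ unrooted}\}}\prod_u\tfrac12|I|^2H^{-t_u}.
\]
Let $t'=\sum_ut_u$. Then $0\le j-qt'\le q(\partial+1)$. By~\eqref{eq:rho} and~\eqref{eq:feed}, each summand is at most
\begin{equation}\label{eq:summand}
e^{O((1+\Delta/r)\log^2r)}\,\Theta^{-t'}s^{jr-|F|}N^{-\one\{F\text{ unrooted}\}} .
\end{equation}
A subtree of $T$ is determined by its top node and its feeders in $T$, to which~\eqref{eq:feed} also applies. A record has $O(h(\partial+1))$ entries, each with $r^{O(1)}$ values. So the number of pairs (part, record) with a given $\lfloor\Delta\rfloor$ is also at most $e^{O((1+\Delta/r)\log^2r)}$.

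\emph{Unrooted parts.} We have $\Theta\ge1$ and $s^{jr-|F|}/N\le s^{r-\Delta}/N\le s^{-\Delta}/m$. So the sum $W_1$ of $W(F)$ over all unrooted parts is at most $e^{O(\log^2r)}/m=o(1)$.

\emph{Rooted parts.} By~\eqref{eq:flow}, the feeders deliver a total of $\Lambda=|F|-jr+\lfloor r/2\rfloor$. There are three kinds of copies.
\begin{enumerate}
\item The image stays within one kernel edge at the root. Then $F$ is a path from $v$ of some length $i\le0.3r+1$. There are at most $8$ such paths in $T$, each with two records of value $s^{-i}$. The total is at most $16/\delta$.
\item The image is one of the two halves of $\sT$. Then $\Lambda=0$, so $F$ is a half of $T$. There are four pairs (part, record), each of value $\frac12|I|^2\Theta^{-t/2}s^{\lfloor r/2\rfloor}=2^{-1/2}$.
\item Otherwise $\Lambda\ge\gamma r$, and every uncovered gadget of this half contains a feeder or lies below one. A feeder inside a gadget accounts for one gadget and delivers at least $\gamma r$. Any other feeder accounts for at most $t/4$ gadgets and delivers at least $0.3r$. Hence $(t/2-t')r/t\le5\Lambda/6$. Since $\Theta\ge s^{r/t}$, we get $\Theta^{-t'}s^{jr-|F|}\le s^{-\Lambda/6}$. As $\Delta\le\Lambda+r$, the total is $o(1)$ by~\eqref{eq:summand}.
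\end{enumerate}
So the sum $W_0$ over rooted parts is at most $16/\delta+3$. The right side of~\eqref{eq:overlap} is at most $(1+o(1))(1+W_0)^2e^{W_1}$ in the rooted case, and $(1+o(1))e^{W_1}$ otherwise. This proves~\eqref{eq:second}.
\end{proof}

The exceptional event in Lemma~\ref{lem:bfs} adds at most $nk^{-2}=o(N)$ to the expected size of $A$. So the three lemmas combine as follows.

\begin{proposition}\label{prop:grow}
Let $V$ be balanced and let $S_0\subseteq V_c$ be fixed, with $1+\tau/4\le|S_0|/m_0\le1+\tau/2$. Then the output of Algorithm~\ref{alg:grow} satisfies $\E|A\setminus V_c|=o(N)$, and $|A\cap V_c|\ge\epsilon_1N$ with probability $1-o(1)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Since $N\ge\log^3n$, all clusters have $N+O(N^{2/3})$ nodes with probability $1-o(1)$. Since $N\ge s^r$, the node set is then balanced. We condition on such labels.

Consider (a) in the first case of~\eqref{eq:cases}. Then $pN\ge(1+\tau)m_0$, so we can thin $R$ independently to density $(1+3\tau/8)m_0/N$. As $m_0\ge c_1K\log k$, with probability $1-o(1)$ the revealed nodes of every label $c$ form a set to which Proposition~\ref{prop:grow} applies. Let $A_c$ be the output for this set. Give each node any label $c$ for which it lies in $A_c$, and an arbitrary label if there is none. The number of correct labels is at least $\sum_c(|A_c\cap V_c|-|A_c\setminus V_c|)$, whose expectation is at least $(\epsilon_1-o(1))n$.

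For (b) we search for the set $S_0$ among connected sets of size $O(m_0)$. In the second case of~\eqref{eq:cases} this search takes polynomial time, and it gives the rest of (a). Both arguments are in Appendix~\ref{app:search}.
\end{proof}

\section{Upper bounds on correlation below the threshold}\label{sec:ld}

\begin{theorem}\label{thm:ld}
Suppose $d\lambda^2<1$. There are constants $c_0>0$ and $k_0$ such that the following holds for $k\ge k_0$. If $p\le(1-\eta)p_*$ and $D+\log k\le c_0m_*$, then every degree-$D$ estimator $f$ and every target $x$ satisfy
\[
\Corr(x,f)^2\le k^{1-\kappa}.
\]
\end{theorem}

We deduce this from a statement in which the revealed nodes are fixed. The letters $m,r,\tau,K$ are defined afresh in this section.

\begin{proposition}\label{prop:ld}
Suppose $d\lambda^2<1$. Fix $R$ and $\sigma_R$ with at most $m=(1-\eta)m_*$ nodes of each label, and let the other labels be independent and uniform. Let $o\notin R$ and $x=\xi(\sigma_o,c)$. If $D/m_*$ is at most a small constant, then every polynomial $f$ of degree at most $D$ in the edges satisfies
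\[
\E[xf]^2\le\frac{Ck^{2-\kappa}}{\log k}\,\E f^2 .
\]
\end{proposition}

The proof has three steps. We first bound $\E[xf]^2$ by a sum over subgraphs built in layers. We then bound the weight of each piece of a layer by running the evidence rule of Section~\ref{sec:alg} on a spanning tree, with a penalty when the evidence leaves its range. Finally we sum over trees using $\phi_*$. An edge that closes a cycle has at most $D$ possible ends, and is counted like an edge to a revealed node. So the degree enters only by replacing $m$ with $m+O(D)$.

\subsection{An expansion in layers}

For a pair $e=uv$ put $z_e=\lambda\xi(\sigma_u,\sigma_v)$, so that its edge probability is $(d/n)(1+z_e)$. For an edge set $\alpha$, write $z^\alpha$ and $(1+z)^\alpha$ for the products over $\alpha$. We may take $f$ multilinear. Then $\E[f\mid\sigma]=\Phi(z)$, where $\Phi(z)=f((d/n)(1+z))$. Let $\Phi_\alpha$ be the derivative of $\Phi$ in the variables of $\alpha$. It vanishes if $|\alpha|>D$. Parseval's identity given $\sigma$, together with $(1-a/n)^D\ge1/2$, shows that
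\begin{equation}\label{eq:parseval}
\E f^2\ge\frac12\sum_\alpha(n/d)^{|\alpha|}\,\E\big[(1+z)^\alpha\Phi_\alpha^2\big].
\end{equation}
Add an auxiliary node $0$ with label $c$, whose only edge is $e_0=\{0,o\}$. Thus $z_{e_0}=\lambda x$.

Given a set $W\supseteq R\cup\{0\}$ of \emph{frozen} nodes, call the other nodes \emph{free}. The \emph{pieces} of an edge set $\beta$ are the classes of the equivalence relation generated by sharing a free node. Let $U(\beta)$ be the set of free nodes of $\beta$. For a piece $P$ put
\[
M_P=\E[z^P\mid\sigma_W],\qquad Z_P=\E[(1+z)^{P\setminus e_0}\mid\sigma_W]>0 .
\]
A \emph{layering} $\cL$ is a finite sequence of one or more disjoint nonempty edge sets $\beta_1,\beta_2,\dots$ of the following kind. Start with $W_0=R\cup\{0\}$ and $U_0=\{0\}$. With $W_{j-1}$ frozen, every piece of $\beta_j$ must meet $U_{j-1}$, and we put $U_j=U(\beta_j)$ and $W_j=W_{j-1}\cup U_j$. In particular $\beta_1$ is a single piece containing $e_0$. Write $\alpha=\alpha(\cL)=\bigcup_j\beta_j\setminus e_0$. The layering is \emph{proper} if $|\alpha|\le D$ and, for each $j\ge1$, every node of $U_j$ has degree at least $2$ in $\beta_j$.

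\begin{lemma}\label{lem:layers}
With the product taken over the pieces of all layers, and for suitable signs,
\[
\lambda\,\E[xf]=\sum_{\cL\text{ proper}}\pm\,\E\Big[(1+z)^\alpha\,\Phi_\alpha\prod_P\frac{M_P}{Z_P}\Big].
\]
\end{lemma}

\begin{proof}
Let $\Phi_\alpha^U$ be $\Phi_\alpha$ with all variables at nodes of $U$ set to zero. Grouping the monomials of $z_{e_0}\Phi$ by the piece that contains $e_0$ gives
\[
z_{e_0}\Phi=\sum_{\beta_1}z^{\beta_1}\Phi_{\beta_1\setminus e_0}^{U_1}.
\]
We use two more identities. First, $\Phi^{U(\beta)}_{\alpha}$ does not depend on the labels in $U(\beta)$, and different pieces have disjoint sets of free nodes. So for any function $\psi$ of $\sigma_W$,
\begin{equation}\label{eq:resample}
\E\big[\psi\,z^\beta\,\Phi_\alpha^{U(\beta)}\big]
=\E\Big[\psi\,(1+z)^{\beta\setminus e_0}\,\Phi_\alpha^{U(\beta)}\prod_{P\text{ piece of }\beta}\frac{M_P}{Z_P}\Big].
\end{equation}
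Second, let $U\subseteq W$. In each monomial of $\Phi_\alpha$, apply inclusion--exclusion to the pieces that meet $U$. This gives
\begin{equation}\label{eq:ie}
\Phi_\alpha^U=\Phi_\alpha+\sum_\beta(-1)^{\#\text{pieces of }\beta}\,z^\beta\,\Phi_{\alpha\cup\beta}^{U(\beta)},
\end{equation}
where $\beta$ ranges over the nonempty edge sets in $[n]$, disjoint from $\alpha$, all of whose pieces meet $U$.

Apply~\eqref{eq:resample} to $\beta_1$ and freeze $U_1$. Apply~\eqref{eq:ie} with $U=U_1$, which either ends the layering or produces $\beta_2$. Continue in this way. The process stops because $\Phi$ has degree at most $D$. If a free node has degree $1$ in a piece $P$, averaging over its label gives $M_P=0$. So only proper layerings remain.
\end{proof}

Let $g=|\alpha|+1-\sum_{j\ge1}|U_j|$, which depends only on $\alpha$. An incident pair $(u,e)$ is \emph{late} if $u\in U_j$ and $e\in\beta_{j'}$ with $j'>j\ge1$. Such a node $u$ has degree at least $3$ in $\alpha\cup e_0$. Over the nodes of $\bigcup_{j\ge1}U_j$ we have $\sum(\deg u-2)\le2g$, with every term nonnegative. So the nodes of degree at least $3$ have total degree at most $6g$.

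A layering can be rebuilt, layer by layer, from $\alpha$, its late pairs, and the information which of them have $j'=j+1$. So for $\tau\in(0,1)$, the sum of $\tau^{\late(\cL)}$ over the proper layerings of a given $\alpha$ is at most $(1+2\tau)^{6g}$, where $\late(\cL)$ is the number of late pairs. Lemma~\ref{lem:layers}, Cauchy--Schwarz and~\eqref{eq:parseval} now give $\lambda^2\E[xf]^2\le2\Sigma\,\E f^2$, where
\begin{equation}\label{eq:Sigma}
\Sigma=\sum_{\cL\text{ proper}}(1+2\tau)^{6g}\,\tau^{-\late(\cL)}\Big(\frac dn\Big)^{|\alpha|}\,
\E\prod_P\Big(\frac{(1+z)^{P\setminus e_0}}{Z_P}\cdot\frac{M_P^2}{Z_P}\Big).
\end{equation}

\subsection{The weight of a piece}

Let $P$ be a piece of $\beta_j$ in a proper layering. We unfold it into a rooted tree $T(P)$ with the same edges. Choose an \emph{entry edge} that meets $U_{j-1}$, and take an end of it in $U_{j-1}$ as the root. If the other end is frozen, then $P$ is this single edge, and that end is a leaf. Otherwise run a depth-first search of the free nodes from that end. Hang each remaining edge from its deepest free end, with a new leaf standing for its other end.

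A non-tree edge between free nodes joins a node to one of its ancestors. As free nodes have degree at least $2$, each of them has a child in $T(P)$. There are $g_P=|P|-|U(P)|$ leaves, and $\sum_Pg_P=g$. A leaf is a \emph{seed leaf} if it stands for a node of $R$, and a \emph{back leaf} otherwise. Let $g'_P$ be the number of back leaves.

Put $r=\lfloor r_0\rfloor$ and give each leaf level $r$. An edge $e$ whose lower end has level $i$ delivers $y(e)=(i-1)_+$, and has one unit of \emph{underflow} if $i=0$. A free node that receives a total of $y$ has level $\min(y,r)$ and \emph{overflow} $(y-r)_+$. The amount delivered by the entry edge also counts as overflow. Let $\Omega^+$ and $\Omega^-$ be the total overflow and underflow, and let $\Omega_P=\Omega^++\Omega^-$. Then
\begin{equation}\label{eq:conserve}
|P|=g_Pr+\Omega^--\Omega^+ .
\end{equation}
Call the root and the leaves \emph{terminals}. The \emph{value} of an edge set $F\subseteq T(P)$ is $r\sum(i-1)_+-|F|$, where the sum is over components and $i$ is the number of terminals in the component.

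\begin{lemma}\label{lem:forest}
Some $F\subseteq T(P)$ has value at least $\Omega^+$.
\end{lemma}

\begin{proof}
Let $\Omega_e$ be the overflow at the nodes below an edge $e$. We claim that $e$ and the edges below it contain two sets. The first has value at least $\Omega_e$. The second has value at least $\Omega_e+y(e)$ when the upper end of $e$ is counted as a terminal. For the entry edge, the second set proves the lemma.

For a leaf edge take $\emptyset$ and $\{e\}$. Otherwise, let the lower end of $e$ receive a total of $y$ from edges $e_i$, and put $\Omega'=\sum_i\Omega_{e_i}$. Then $\Omega_e=\Omega'+(y-r)_+$ and $\Omega_e+y(e)=\Omega'+(y-1)_+$. The union of the first sets of the $e_i$ has value at least $\Omega'$. The union of their second sets has value at least $\Omega'+y-r$. After adding $e$, with its upper end a terminal, it has value at least $\Omega'+y-1$. The claim follows by induction.
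\end{proof}

\begin{lemma}\label{lem:piece}
Fix $\tau\in(0,1)$ and $K>0$, and let $w_P=\lambda^{|P|}k^{g_P}$. There is $C_1=C_1(\tau,K,\lambda)$ such that for large $k$, and any labels on the earlier layers, a piece $P\ne\beta_1$ satisfies
\[
\sum\frac{M_P^2}{Z_P}\le(1+\tau)^{7g_P}\,C_1^{g'_P}\,m^{g_P-g'_P}\,w_P^\kappa\,e^{-K\Omega_P/r}.
\]
The sum is over the choices of nodes of $R$ for the seed leaves. For $P=\beta_1$ the same bound holds with an extra factor $C_1k^{2-\kappa}$.
\end{lemma}

\begin{proof}
We drop the subscript $P$, and first assume $P\ne\beta_1$. For $F\subseteq P$ let
\[
\Pi(F)=\E\Big[\prod_{uv\in F}k\one\{\sigma_u=\sigma_v\}\ \Big|\ \sigma_W\Big].
\]
This is $0$ if $F$ connects frozen nodes with different labels. Otherwise it is $k^{|F|-|U(P)|+\fr(F)}$, where $\fr(F)$ counts the components with no frozen node, including isolated free nodes.

Split $P$ into maximal paths whose interior nodes are free and have degree $2$. If $i$ free nodes have larger degree, there are $g+i$ paths and $3i\le2(g+i)$. So there are at most $3g$ paths. Choose one edge on each, and let $Q$ range over the sets of chosen edges. Averaging over the interior of a path turns the product of $\xi$ along it into $\xi$ of its two ends. Therefore
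\[
M=\sum_Q(-1)^{|Q|}M_Q,\qquad M_Q=\lambda^{|P|}\Pi(P\setminus Q)\in\{0,\,wk^{-\omega(Q)}\},
\]
where $\omega(Q)=|Q|-\fr(P\setminus Q)\ge0$. A component counted by $\fr(P\setminus Q)$ contains a node of degree at least $3$ in $P$. If it has $i$ independent cycles, it therefore carries at least $3-2i$ ends of edges of $Q$. These components have at most $g'$ independent cycles in all. Hence $2|Q|\ge3\fr(P\setminus Q)-2g'$, that is,
\begin{equation}\label{eq:omega}
3\omega(Q)\ge|Q|-2g' .
\end{equation}
Also, summing over the choices for the seed leaves,
\begin{equation}\label{eq:l1}
\sum M_Q\le m^{g-g'}w .
\end{equation}
Indeed, the factor of each seed leaf sums to at most $km$, the factor of each back leaf is at most $k$, and the rest of $T(P)$ averages to $1$.

Next we bound $Z$ from below. Since $1+z_{uv}=(1-\lambda)+\lambda k\one\{\sigma_u=\sigma_v\}$, the quantity $Z$ is the mean of $\Pi$ over a random subset of $P$ that contains each edge independently with probability $\lambda$. Suppose $M_Q>0$. Then $\Pi$ is increasing on the subsets of $P\setminus Q$, so
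\[
Z\ge(1-\lambda)^{|Q|}\lambda^{|F|}\Pi(F)\qquad\text{for every }F\subseteq P\setminus Q .
\]
One choice is $F=P\setminus Q$, for which $\lambda^{|F|}\Pi(F)\ge M_Q$. For another, take the set from Lemma~\ref{lem:forest} and delete $Q$ and the edges to back leaves. Each deletion lowers the value by at most $r$. If the value becomes negative, take $F=\emptyset$ instead. As $k\ge\lambda^{-r}$, this gives $\lambda^{|F|}\Pi(F)\ge\lambda^{-\Gamma}$, where $\Gamma=(\Omega^+-r(|Q|+g'))_+$.

Define $\nu$ by $\lambda^{-\nu}=e^{K/r}$. Since $1<\kappa<2$, we have $2\nu\le\kappa-1+\nu\le1$ for large $k$. The two choices of $F$ give
\begin{align*}
(1-\lambda)^{|Q|}\frac{M_Q}Z
&\le\min(1,M_Q\lambda^\Gamma)\le(M_Q\lambda^\Gamma)^{\kappa-1+\nu}
\le w^{\kappa-1}\,k^{-(\kappa-1)\omega(Q)}\,w^\nu\lambda^{2\nu\Gamma}\\
&\le w^{\kappa-1}\,k^{-(\kappa-1)\omega(Q)}\,e^{Kg/r}\,e^{2K(|Q|+g')}\,e^{-K\Omega/r}.
\end{align*}
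The last step uses $w\le\lambda^{\Omega^--\Omega^+-g}$, which follows from~\eqref{eq:conserve}.

Let $C_2=e^{2K}/((1-\lambda)\tau^2)$. For large $k$, \eqref{eq:omega} gives $k^{-(\kappa-1)\omega(Q)}\le C_2^{-3\omega(Q)}\le C_2^{2g'-|Q|}$. By Cauchy--Schwarz, $M^2\le(1+\tau)^{3g}\sum_Q\tau^{-|Q|}M_Q^2$. Combining these bounds with~\eqref{eq:l1},
\[
\sum\frac{M^2}Z\le(1+\tau)^{3g}e^{Kg/r}(e^{2K}C_2^2)^{g'}m^{g-g'}w^\kappa e^{-K\Omega/r}\sum_Q\tau^{|Q|}.
\]
The last sum is at most $(1+\tau)^{3g}$, and $e^{K/r}\le1+\tau$. This proves the bound.

If $P=\beta_1$, we must also delete $e_0$ from both choices of $F$. This costs a factor at most $k$ in the first, and lowers $\Gamma$ by at most $r$ in the second. Since $\min(k,y)\le k^{2-\kappa}y^{\kappa-1+\nu}$, the bound is multiplied by at most $e^{2K}k^{2-\kappa}$.
\end{proof}

\subsection{Summing over trees}

Attach each $T(P)$ at its root to the tree of the earlier piece in which that node is free, and mark the entry edges. The result is a \emph{marked tree}: a finite tree hanging from a marked edge, in which every internal node has at least one unmarked edge to a child. Its levels are computed as above, with the amounts delivered by marked edges counted as overflow and not passed on. Its total overflow and underflow is $\Omega=\sum_P\Omega_P$.

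In a \emph{plane} marked tree, the $i_u$ unmarked and the $i_u'$ marked child edges of each internal node $u$ are ordered separately. We give such a tree the weight
\[
(\vartheta/r^2)^{\#\text{leaves}}\ \tau^{-\#\text{marked edges}}\ e^{-K\Omega/r}\prod_u\frac1{i_u!\,i'_u!}.
\]

\begin{lemma}\label{lem:trees}
Let $0<\vartheta<\theta_*$ and $\tau\in(0,1)$. If $K$ is large enough, then the total weight of all plane marked trees is $O(1/r)$ as $r\to\infty$.
\end{lemma}

\begin{proof}
For $0\le y<r$, let $A(y)$ be the total weight of the trees hanging from an unmarked edge that delivers $y$. The total we want is
\[
\Xi=\tau^{-1}\sum_yA(y)e^{-Ky/r}.
\]
Put $B=e^\Xi\sum_{i\ge1}A^{*i}/i!$, with discrete convolutions. Decomposing at the top node shows that $A$ is the least nonnegative solution of
\begin{align*}
A(y)&=B(y+1)\qquad(1\le y\le r-2),\\
A(r-1)&=\vartheta/r^2+\textstyle\sum_{y\ge r}B(y)e^{-K(y-r)/r},\\
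A(0)&=B(1)+e^{-K/r}B(0).
\end{align*}
The right sides are increasing in $A$. By induction on the height of the trees, any nonnegative $\bar A$ that is at least the corresponding right sides satisfies $A\le\bar A$.

Let $\varepsilon=(\theta_*-\vartheta)/2$ and $\phi(y)=\phi_*(y)-\varepsilon y$. By Lemma~\ref{lem:bessel}, $0<\phi<3$, $\phi(1)=\vartheta+\varepsilon$ and $\phi'+\frac12\phi*\phi\le-\varepsilon$. Take
\[
\bar A(0)=\frac8{Kr},\qquad \bar A(y)=\frac{\phi(y/r)}{r^2}\quad(1\le y<r).
\]
Then $\bar\Xi\le11/(\tau Kr)$. Let $A_+$ be the restriction of $\bar A$ to $1\le y<r$. It satisfies $A_+^{*i}\le3r^{-2}(3/r)^{i-1}$. So for $y\ge1$,
\[
\bar B(y)=e^{\bar\Xi+\bar A(0)}\sum_{i\ge1}\frac{A_+^{*i}(y)}{i!}
=A_+(y)+\tfrac12(A_+*A_+)(y)+O\Big(\frac1{Kr^3}+\frac1{r^4}\Big).
\]
Here and below the implied constants depend only on $\tau$. We check the three inequalities, taking $K$ large and then $r$ large.

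For $1\le y\le r-2$, uniformly in $y$,
\[
r^3\big(\bar B(y+1)-\bar A(y)\big)=(\phi'+\tfrac12\phi*\phi)(y/r)+O(1/K)+o(1)<0 .
\]
For $y\ge r$ we have $\bar B(y)=O(r^{-3})$. So the second right side is $(\vartheta+O(1/K))/r^2$, which is less than $\bar A(r-1)$. Finally, $\bar B(1)\le4/r^2$, and
\[
e^{-K/r}\bar B(0)=e^{-K/r+\bar\Xi}\big(e^{\bar A(0)}-1\big)\le\Big(1-\frac K{2r}\Big)\bar A(0)=\bar A(0)-\frac4{r^2}.
\]
Hence $\Xi\le\bar\Xi=O(1/r)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ld}]
Let $\vartheta=(1-\eta/3)\theta_*$. Choose $\tau$ with $(1+2\tau)^{13}(1-\eta)\le1-\eta/2$, and then $K$ as in Lemma~\ref{lem:trees}.

A proper layering is determined by its marked tree, together with the nodes of $[n]$ for which the tree's nodes stand. It gives $\prod_ui_u!\,i'_u!$ distinct plane trees with these data. So we may compute~\eqref{eq:Sigma} by summing over plane marked trees and such data, and dividing by this product.

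Fix a plane marked tree, the type of each leaf, and all data except the nodes for the seed leaves. We remove the pieces one at a time, starting from the last layer. For the current piece, $(1+z)^{P\setminus e_0}/Z_P$ is the only remaining factor that depends on the labels in $U(P)$, and it averages to $1$. We then sum $M_P^2/Z_P$ over the seed leaves of $P$ by Lemma~\ref{lem:piece}, whose bound does not depend on any labels.

There are $|\alpha|+1-g\le D$ internal nodes, and the top one is $o$. So they can be chosen in at most $n^{|\alpha|-g}$ ways, and each back leaf in at most $D$ ways. Since $d\lambda^\kappa=1$,
\[
(d/n)^{|\alpha|}\,n^{|\alpha|-g}\prod_Pw_P^\kappa=d^{-1}(k^\kappa/n)^g .
\]
Every late pair is the upper end of a marked edge or corresponds to a back leaf. Hence, after summing over the types of the leaves, each marked edge carries a factor $\tau^{-1}$, and each leaf carries a factor at most
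\[
(1+2\tau)^{13}\,(m+C_1D/\tau)\,k^\kappa/n .
\]
Now $m_*k^\kappa/n=\theta_*/r_0^2$. So this factor is at most $\vartheta/r^2$ if $D/m_*$ is small enough. By Lemma~\ref{lem:trees}, $\Sigma=O(k^{2-\kappa}/r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ld}]
Condition on $(R,\sigma_R)$. If $x=\xi(\sigma_o,\sigma_{o'})$, also condition on $\sigma_{o'}$ and treat $o'$ as revealed. Since $m_*\ge(\log k)/c_0$, the Chernoff bound shows that for small $c_0$ each label is revealed at most $(1-\eta/2)m_*$ times, except with probability $k^{-3}$. When this holds and $o\notin R$, we apply Proposition~\ref{prop:ld} with $\eta/2$. Otherwise we use Cauchy--Schwarz. The two exceptional events contribute at most $1/k+pk$ to $\E x^2$. Averaging over the conditioning, again by Cauchy--Schwarz,
\[
\E[xf]^2\le\Big(\frac{Ck^{2-\kappa}}{\log k}+pk+\frac1k\Big)\E f^2\le k^{1-\kappa}(k-1)\,\E f^2
\]
for large $k$.
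\end{proof}

\appendix

\section{When Search Replaces Labels}\label{app:search}

We finish the proof of Theorem~\ref{thm:alg}. The notation is that of Section~\ref{sec:alg}, and we condition on balanced labels.

\subsection{Proof of Theorem~\ref{thm:alg}(b)}

Put each edge in reserve independently with probability $\zeta=r^{-3}$, and let $G'$ be the rest of the graph. Let $m'=\lceil(1+\tau/4)m_0\rceil$ and $N_1=\lceil\epsilon_1N\rceil$.

\noindent{\bf Candidates}: List all pairs of disjoint sets $(W,S_0)$ such that $|S_0|=m'$, $|W|\le Cm_0$ and $W\cup S_0$ is connected in $G'$. By Cayley's formula, the expected number of connected sets of size $i$ is $ne^{O(i)}$. So with probability $1-o(1)$ there are at most $n^2e^{O(m_0)}$ pairs, and we stop if there are more. They can be listed by adding one node at a time. For each pair, run Algorithm~\ref{alg:grow} on $G'-W$ with input $S_0$. Each output with at least $N_1$ nodes is cut down to exactly $N_1$ nodes and called a \emph{candidate}. By~\eqref{eq:cases}, this takes time $n^{O(1)}e^{O(m_*)}$.

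For the analysis, explore $G'[V_c]$ breadth first from a fixed node, processing one node at a time. During the first $O(m_0)=o(N)$ steps, and while the queue is shorter than $m'$, the number of new nodes per step dominates a binomial variable with mean $1+\delta/2$. So with probability at least $2\epsilon_2$, where $\epsilon_2>0$ depends only on $\delta$, the queue reaches size $m'$ within $Cm_0$ steps. These events are independent for different $c$.

When this happens, let $W$ be the set of processed nodes and let $S_0$ consist of $m'$ nodes of the queue. This pair is on our list, and the exploration has examined no edge of $G'-W$. By Proposition~\ref{prop:grow} and Markov's inequality, with conditional probability $1-o(1)$ the pair gives a candidate with $(1-o(1))N_1$ nodes in $V_c$. Call such a candidate \emph{good}. It follows that, with probability $1-o(1)$, at least $\epsilon_2k$ clusters have a good candidate.

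\noindent{\bf Testing}: Given $G'$, each non-edge is a reserve edge independently, with $(1+o(1))\zeta$ times its original probability. With probability $1-o(1)$, all degrees in $G'$ are $O(\log n)=o(N_1)$. The number of reserve edges inside a candidate $A$ then has conditional mean
\[
\mu\Big(\sum_c\frac{|A\cap V_c|^2}{N_1^2}+o(1)\Big),\qquad \mu=\frac{\zeta sN_1^2}{2N}.
\]
Accept $A$ if it contains at least $0.9\mu$ reserve edges. We have $m_0\le Ns^{-r}$, $\log n\le N^{1/3}$ and $r=O(\log N)$, so $\mu/(m_0+\log n)\to\infty$. We can therefore apply the Chernoff bound to all candidates at once. With probability $1-o(1)$, every good candidate is accepted, and every accepted candidate has at least $0.8N_1$ nodes in one cluster.

\noindent{\bf Assembly}: Go through the accepted candidates. Whenever at least half of the nodes of a candidate are still unassigned, make those nodes a new class. Stop if there are $k$ classes. Each class has at most $N_1$ nodes, of which at least $0.3N_1$ lie in one cluster, its \emph{main} cluster.

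If fewer than $k$ classes are formed, then every good candidate has at least $0.4N_1$ assigned nodes in its own cluster. So in either case there are at least $0.4\epsilon_2k$ classes. A cluster is the main cluster of at most $7/\epsilon_1$ classes. Hence at least $\epsilon_1\epsilon_2k/20$ classes have distinct main clusters. However the remaining nodes are labeled, the overlap is at least $\epsilon_1^2\epsilon_2/70$. \qed

\subsection{The remaining case of Theorem~\ref{thm:alg}(a)}

In the second case of~\eqref{eq:cases}, the classes above are found in polynomial time, without using $R$. Give each class the label of a uniformly chosen revealed node in it, if there is one. A class has at least $\epsilon_1N/2$ nodes and $p\ge1/N$, so there is one with probability at least $1-e^{-\epsilon_1/2}$. The chosen node is then uniform in the class, and lies in the main cluster with probability at least $0.3$. In that case at least $0.3\epsilon_1N$ nodes of the class are labeled correctly. With probability $1-o(1)$ there are at least $0.4\epsilon_2k$ classes, so the expected accuracy is at least a positive constant depending only on $\delta$. \qed

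\end{document}
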